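\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Renormalization of harmonic functions]{Renormalization of harmonic functions at their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Loeb's theorem that a sequence of harmonic functions
whose spherical gradient blows up at a point can be renormalized to a
nonconstant affine function. We rescale at a zero that maximizes a weighted
gradient. The only tool is Harnack's inequality, and the proof gives an explicit
error bound.

\medskip
\noindent{\bf Mathematics subject classification} (2020) 31B05, 30D45.

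\medskip
\noindent{\bf Keywords} Harmonic functions. Renormalization. Harnack inequality.
\end{abstract}
\maketitle

\section{\bf Introduction}

The prototype of the result discussed here is due to F.~Berteloot and
J.~Duval \cite{BD}.

\begin{theorem}
If $F$ is a nonconstant entire function without zeros, then some sequence
$F(A_nz+B_n)$, with $A_n>0$ and $B_n\in\mathbb C$, converges locally uniformly
to a nonconstant exponential $ce^{dz}$.
\end{theorem}

J.-J.~Loeb \cite{Lo} observed that this is really a statement about the harmonic
function $\ln|F|$. He proved a local version for sequences of harmonic functions
in any dimension, with affine limits (Theorem~\ref{main} below), and applied it
to tube domains.

His proof first produces a limit $g$ with values in $[-\infty,+\infty]$, by a
selection lemma of Zalcman type \cite{Z} and Ascoli's theorem. Harnack's
inequality shows that $g$ is finite. A computation of $\Delta\ln\cosh g$ bounds
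the spherical means of $|g|$, and an expansion in harmonic polynomials shows
that $g$ has degree at most two. A normality argument on the translates of $g$
then removes the quadratic part. For a single entire function he also sketches,
following \cite{BD}, a proof by two successive rescalings, the second at a
regular zero supplied by Hopf's lemma. We know of no later proof of
Theorem~\ref{main}.

Our proof needs no limit function to work with. Up to a constant, the gradient of
a harmonic function at any point is at most its gradient at the nearest zero.
It is therefore enough to select the centre of the rescaling \emph{among the
zeros}. The rescaled function then vanishes at the origin and has bounded
gradient on a large ball, so it is close to a linear function.

The ingredients are known, and only their combination is ours. The estimate
(\ref{hopf}) below is a quantitative Hopf lemma. In the plane it is Lemma~1 of
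A.~Eremenko \cite{E}, who refines a lemma of Clunie and Hayman \cite{CH} and
applies it on a maximal disc to bound the growth of Brody curves. Pairing such an
estimate with an interior gradient bound is a familiar way to obtain Lipschitz
bounds in free boundary problems \cite{AC}. Maximizing a weighted derivative is
the device of \cite{Z}. Selecting a good ball centred at a zero is the idea of
J.~Lewis's lemma \cite{Le} (see also \cite[Lemma 3.1]{Ll}). Finally, Loeb had
deduced from his renormalization that a gradient bound on one level set implies
normality \cite[Th\'eor\`eme 3]{Lo}. We prove a quantitative form of this fact
directly and argue in the opposite direction.

Section 2 contains two lemmas and the proof of the theorem. A last subsection,
not needed for the theorem, shows that the same lemmas handle Brody functions and
arbitrary renormalizations.

\section{\bf Renormalization of harmonic functions}

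\begin{notation}
Let $U$ be a domain in $\R^m$ and $H(U)$ the space of real harmonic functions on
$U$. As in \cite{Lo}, $f'$ is the gradient of $f$ and
\[
\tilde f=\frac{|f'|}{\cosh f}.
\]
We write $B(x,d)$ for the \emph{closed} ball of centre $x$ and radius $d>0$, and
we put $C=m2^{m-1}$.
\end{notation}

We shall use Harnack's inequality in its classical form
\cite[Chapter 3]{ABR}. If $u$ is harmonic near $B(x,d)$ and nonnegative on this
ball, then
\begin{equation}\label{H}
u(x+tv)\ \geq\ \frac{1-t}{(1+t)^{m-1}}\,u(x)\qquad (|v|=d,\ 0\leq t<1).
\end{equation}
This is just the lower bound $(1-t^2)/(1+t)^m$ for the Poisson kernel. The first
lemma comes from reading (\ref{H}) at $t=0$ and at $t=1$.

\begin{lemma}\label{zero}
Let $f$ be harmonic near $B(x,d)$.

1. If $f$ has no zero in the interior of $B(x,d)$, then $d\,|f'(x)|\leq m|f(x)|$.

2. If $f$ has a zero in $B(x,d)$, then it has a zero $y\in B(x,d)$ such that
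$|f'(x)|\leq C|f'(y)|$.
\end{lemma}

\begin{proof}
1. We may assume $f\geq0$ on the ball. For $u=f$, the two sides of (\ref{H})
agree at $t=0$. Comparing their derivatives there gives
$f'(x)\cdot v\geq -mf(x)$ whenever $|v|=d$, which is the claim.

2. If $f(x)=0$, take $y=x$. Otherwise we may assume $f(x)>0$. Let $y$ be a zero
nearest to $x$, and decrease $d$ to $|y-x|$. Apply (\ref{H}) to $f$ with $v=y-x$,
divide by $1-t$ and let $t\to1$. Since $f(y)=0$, we get
\begin{equation}\label{hopf}
2^{1-m}f(x)\leq -f'(y)\cdot v\leq d\,|f'(y)|.
\end{equation}
By part 1, $|f'(x)|\leq mf(x)/d\leq C|f'(y)|$.
\end{proof}

The second lemma is the usual finite form of Liouville's theorem.

\begin{lemma}\label{liou}
If $g$ is harmonic near $B(0,R)$ and $|g'|\leq M$ on this ball, then
$|g'(z)-g'(0)|\leq 2mM|z|/R$ for $|z|<R$.
\end{lemma}

\begin{proof}
For a unit vector $w$, the function $u=M-w\cdot g'$ is harmonic and
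$0\leq u\leq 2M$ on the ball. The factor in (\ref{H}) is at least
$(1-t)^m\geq1-mt$. With $t=|z|/R$ we obtain
\[
w\cdot(g'(z)-g'(0))=u(0)-u(z)\leq mt\,u(0)\leq 2mMt.\qedhere
\]
\end{proof}

\begin{definition}[\cite{Lo}]
A \emph{renormalization} of a sequence $f_n\in H(U)$ at $p\in U$ is a sequence
$g_n(z)=f_n(a_nz+b_n)$, defined for large $n$, such that $a_n>0$, $a_n\to0$,
$b_n\to p$, $\tilde g_n(0)=1$, and on each compact subset of $\R^m$ one has
$\tilde g_n\leq1+\epsilon_n$ for some sequence $\epsilon_n\to0$.
\end{definition}

We can now state the main result. Loeb's Th\'eor\`eme 2 is its first assertion,
with $p_n=p$.

\begin{theorem}\label{main}
Let $f_n\in H(U)$ and $p_n\to p\in U$, and suppose that
$T_n:=\tilde f_n(p_n)\to\infty$. Then $f_n$ has a renormalization $g_n$ at $p$, a
subsequence of which converges uniformly on compact subsets of $\R^m$ to a
nonconstant affine function.

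More precisely, $g_n$ can be chosen so that, for some unit vectors $e_n$,
\begin{equation}\label{rate}
|g_n(z)-e_n\cdot z|\leq \frac{16mC^2}{\sqrt{T_n}}\,|z|^2
\qquad\text{for } |z|<\frac{\sqrt{T_n}}{8C}.
\end{equation}
\end{theorem}

\begin{corollary}[\cite{Lo}]
If $f\in H(\R^m)$ is nonconstant, then some sequence $f(A_nz+B_n)$, with $A_n>0$
and $B_n\in\R^m$, converges locally uniformly to a nonconstant affine function.
\end{corollary}

\begin{proof}[Proof of the corollary]
If $f'(q)\neq0$, the functions $f_n(z)=f(q+nz)$ satisfy
$\tilde f_n(0)=n\tilde f(q)\to\infty$, so the theorem applies.
\end{proof}

\begin{remark}
For $m=2$ the corollary is equivalent to Theorem 1; see
\cite[Proposition 1]{Lo}.
\end{remark}

\begin{proof}[Proof of the theorem]
Write $f=f_n$, $T=T_n$ and $r=1/\sqrt T$. Take $n$ so large that
$B(p_n,r)\subset U$ and $\sqrt T>2m$. Let $Z$ be the compact set of zeros of $f$
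in $B(p_n,r)$, and put
\[
\phi(y)=(r-|y-p_n|)\,|f'(y)|\qquad(y\in Z).
\]

\emph{Choice of the centre.} Since $\cosh s\geq\max(1,|s|)$, we have
$|f'(p_n)|\geq T$ and $\frac r2|f'(p_n)|>m|f(p_n)|$. By part 1 of
Lemma~\ref{zero}, $f$ has a zero in $B(p_n,r/2)$. By part 2, it has one there at
which $|f'|\geq T/C$, and hence $\phi\geq\sqrt T/(2C)$. Let $b\in Z$ be a point
where $\phi$ is largest, and set
\[
\rho=r-|b-p_n|,\qquad a=\frac1{|f'(b)|},\qquad
R=\frac{\rho}{4a}=\frac{\phi(b)}4\geq\frac{\sqrt T}{8C}.
\]

\emph{The gradient near the centre.} At a zero $y\in B(b,\rho/2)$ the weight
$r-|y-p_n|$ is at least $\rho/2$, so $\phi(y)\leq\phi(b)$ gives
$|f'(y)|\leq2/a$. If $x\in B(b,\rho/4)$, the ball $B(x,\rho/4)$ contains the zero
$b$ and lies in $B(b,\rho/2)$. Part 2 of Lemma~\ref{zero} therefore gives
$|f'(x)|\leq 2C/a$.

\emph{Rescaling.} Put $g(z)=f(az+b)$. Then $g(0)=0$, the vector $e=g'(0)$ has
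length one, and we have just shown that $|g'|\leq2C$ on $B(0,R)$. By
Lemma~\ref{liou},
\begin{equation}\label{grad}
|g'(z)-e|\leq \frac{4mC}{R}\,|z|\qquad(|z|<R).
\end{equation}
Integrating from $0$ to $z$ gives (\ref{rate}).

Now restore the index $n$. We have $r_n\to0$ and $R_n\to\infty$, so $b_n\to p$
and $a_n\leq r_n/(4R_n)\to0$. Moreover $\tilde g_n(0)=1$, and
$\tilde g_n(z)\leq|g_n'(z)|\leq1+4mC|z|/R_n$ for $|z|<R_n$ by (\ref{grad}). Thus
$g_n$ is a renormalization at $p$. Along a subsequence, $e_n$ tends to a unit
vector $e_\infty$, and (\ref{rate}) shows that $g_n(z)\to e_\infty\cdot z$
uniformly on compact sets.
\end{proof}

\subsection{Brody functions and arbitrary renormalizations}

Loeb's argument yields two further facts. The first is that \emph{Brody
functions}, meaning the $f\in H(\R^m)$ with $\tilde f$ bounded, are affine. The
second is that every renormalization has an affine limit along a subsequence.
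Both follow from our two lemmas, because $\tilde f=|f'|$ at the zeros of $f$.

\begin{proposition}
1. If $f\in H(\R^m)$ and $|f'|\leq M$ at every zero of $f$, then $f$ is affine.
In particular, Brody functions are affine.

2. Every renormalization $g_n$ of a sequence in $H(U)$ has a subsequence
converging locally uniformly to a nonconstant affine function.
\end{proposition}

\begin{proof}
1. Apply Lemma~\ref{zero} with $d\to\infty$. It gives $f'=0$ if $f$ has no zero,
and $|f'|\leq CM$ everywhere otherwise. Now let $R\to\infty$ in
Lemma~\ref{liou}.

2. Fix $R>0$. For large $n$, the function $g_n$ is harmonic near $B(0,2R+m+1)$
and $\tilde g_n\leq2$ on this ball. Since
$|g_n'(0)|=\cosh g_n(0)>|g_n(0)|$, part 1 of Lemma~\ref{zero} gives a zero in
$B(0,m+1)$. Part 2, applied to the balls $B(x,R+m+1)$ with $|x|\leq R$, then
gives $|g_n'|\leq2C$ on $B(0,R)$. As $R$ is arbitrary, Lemma~\ref{liou} shows
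that $g_n'-g_n'(0)\to0$ locally uniformly. Finally
$1\leq\cosh g_n(0)=|g_n'(0)|\leq2C$ for large $n$. Hence, along a subsequence,
$g_n(0)$ converges and $g_n'(0)$ tends to a nonzero vector.
\end{proof}

\end{document}
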